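\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HP}{H^1(k,{\rm Pic}\,\overline{X})}
\newcommand{\Hl}{H^1_{\rm loc}}
\newcommand{\wt}{\widetilde}
\newcommand{\SL}{{\rm SL}}\newcommand{\SU}{{\rm SU}}\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSL}{{\rm PSL}}\newcommand{\PSU}{{\rm PSU}}\newcommand{\PSp}{{\rm PSp}}
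\newcommand{\Sz}{{\rm Sz}}\newcommand{\St}{{\rm St}}\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Hom}{{\rm Hom}}\newcommand{\Ker}{{\rm Ker}}

\title{Hasse norm principle for primitive extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K/k$ be a separable extension of degree $n$ with no proper intermediate field, $T$ be its norm one torus and $X$ be a smooth $k$-compactification of $T$. Over a global field $k$, the finite group $\HP$ controls the Hasse norm principle for $K/k$ and weak approximation for $T$. It was known when $n$ is a prime, the square of a prime or at most $16$, and for some particular Galois groups. We determine it for every doubly transitive Galois group. For arbitrary primitive Galois groups, we prove that its order is at most $\sqrt{n}$ for all large $n$. Unless the Galois group is affine, it is generated by six elements and has order $O(n^{1/3})$. Both bounds on the order are best possible.
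\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S1}

Let $K/k$ be a separable extension of fields of degree $n\geq 2$. Let $L$ be its Galois closure, $G={\rm Gal}(L/k)$ and $H={\rm Gal}(L/K)$. We view $G$ as a permutation group on $\Omega=G/H$. It is primitive if and only if no field lies strictly between $k$ and $K$. Let $T=R^{(1)}_{K/k}(\bG_m)$ be the norm one torus and $X$ be a smooth $k$-compactification of $T$. When $k$ is a global field, the order of $\HP$ is $|A(T)|\cdot|\Sha(T)|$, where $A(T)$ is the defect of weak approximation for $T$ and $\Sha(T)$ is the obstruction to the Hasse norm principle for $K/k$ (see Section \ref{S2}).

For general $K/k$ this order is not bounded by any power of $n$. For example, it is $2^{d(d-1)/2}$ for a multiquadratic extension of degree $2^d$. On the other hand, several vanishing theorems are known for primitive groups. Bartels \cite{Bar81} proved the Hasse norm principle for prime $n$. Voskresenskii and Kunyavskii \cite{VK84} proved that $\HP=0$ for $G=S_n$, and Macedo \cite{Mac20} did so for $G=A_n$ $(n\geq 5)$. Kunyavskii \cite{Kun84} showed that $\HP\simeq\bZ/2\bZ$ for $G=A_4$. Hoshi, Kanai and Yamasaki \cite{HKY22}, \cite{HKY23}, \cite{HKYa} computed $\HP$ for $n\leq 16$, and Oki \cite{Oki} settled the case where $n$ is the square of a prime. Macedo and Newton \cite{MN22} treated the other actions of the symmetric and alternating groups, and the groups $M_{11}$ and $J_1$ are treated in \cite{HKYb}.

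We study primitive groups of arbitrary degree. First, we determine $\HP$ for all doubly transitive groups:

\begin{theorem}\label{th1}
Let $k$ be any field and assume that $G$ is doubly transitive on $\Omega$. If $G$ appears in Table $1$, then $\HP$ is the group given there. Otherwise $\HP=0$. In particular, $\HP=0$ for every triply transitive $G$.
\end{theorem}

\begin{center}
Table $1$: doubly transitive groups $G$ with $\HP\neq 0$\vspace*{2mm}\\
\renewcommand{\arraystretch}{1.15}
{\small
\begin{tabular}{lcc}
$G$ & $n$ & $\HP$\\\hline
$V\rtimes G_0$ with $G_0\leq\Sp_{2a}(r)$, & $r^{2a}$ & $(\bF_r,+)$\\
\quad except $S_4$ and the next row & &\\
$\bF_2^6\rtimes G_2(2)'$ & $64$ & $\bZ/4\bZ$\\
$\PSL_2(q)\leq G\leq{\rm P\Sigma L}_2(q)$, $q\geq 5$ odd & $q+1$ & $\bZ/2\bZ$\\
$\PSU_3(q)\leq G\leq{\rm P\Gamma U}_3(q)$, $q\geq 3$ & $q^3+1$ & $\bZ/\gcd(q+1,s-1)\bZ$\\
${}^2G_2(q)\leq G\leq{\rm Aut}({}^2G_2(q))$, $q\geq 3$ & $q^3+1$ & $\bZ/2\bZ$\\
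$\Sp_{2a}(2)$, $a\geq 3$ & $2^{2a-1}\pm2^{a-1}$ & $\bZ/2\bZ$\\
${\rm HS}$ & $176$ & $\bZ/2\bZ$\\
${\rm Co}_3$ & $276$ & $\bZ/2\bZ$\\\hline
\end{tabular}}
\end{center}
\medskip

In Table $1$, $r$ is the largest prime power such that $V$ carries a $G_0$-invariant structure of symplectic $\bF_r$-space, and $\bF_s$ is the subfield of $\bF_{q^2}$ fixed by the field automorphisms attached to the elements of $G$.

\begin{remark}
The groups in Table $1$ also occur in the classification of doubly transitive sets of equiangular lines, due to Taylor \cite{Tay92}, Iverson and Mixon \cite{IM} and Dempwolff and Kantor \cite{DK}. The cocycles in Section \ref{S4} are the triple products of those lines, and Lemma \ref{lemAlt} translates between the two problems. We give a direct proof of Theorem \ref{th1}, taking from that theory only the existence of three exceptional configurations.
\end{remark}

A primitive group $G$ with socle $N$ is called {\it affine} if $N$ is abelian. This forces $n$ to be a prime power. We say that $G$ is of {\it diagonal type} if $N$ is non-abelian and $N\cap H$ projects onto every simple factor of $N$. The main theorem of this paper bounds $\HP$ for all primitive groups:

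\begin{theorem}\label{th2}
There exist absolute constants $n_0$ and $c$ such that the following hold for any field $k$ and any $K/k$ with $G$ primitive.\\
{\rm (i)} If $n\geq n_0$, then $|\HP|\leq\sqrt{n}$.\\
{\rm (ii)} If $G$ is not affine, then $\HP$ is generated by six elements and $|\HP|\leq c\,n^{1/3}$.\\
{\rm (iii)} If $G$ is of diagonal type, then $\HP=0$.
\end{theorem}

By Table $1$, equality holds in (i) for $G=\bF_r^2\rtimes\SL_2(r)$ and every prime power $r\geq 3$. The groups $\PSU_3(q)$ show that the exponent $1/3$ in (ii) cannot be lowered. We do not compute $n_0$ and $c$, and we do not know whether (i) has any exception of small degree. Theorems \ref{th1} and \ref{th2} depend on the classification of finite simple groups.

Over global fields we obtain the following theorem.

\begin{theorem}\label{th3}
Let $k$ be a global field, $G$ be primitive and $G_v\leq G$ be a decomposition group at a place $v$ of $k$.\\
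{\rm (i)} The bounds of Theorem \ref{th2} hold for $\Sha(T)$ and $A(T)$. The two bounds on the order are best possible for $\Sha(T)$ as $k$ runs through the number fields.\\
{\rm (ii)} If $G$ is of diagonal type, or is doubly transitive and not in Table $1$, then $A(T)=0$ and the Hasse norm principle holds for $K/k$.\\
{\rm (iii)} Let $G$ be as in Table $1$, and let $f:\Omega^3\to\RZ$ run through cocycles representing the non-zero classes found in Section \ref{S4}. The Hasse norm principle fails for $K/k$ if and only if one of these $f$ can be written, for every $v$, as
\[
f(x,y,z)=b_v(y,z)-b_v(x,z)+b_v(x,y)
\]
with a $G_v$-invariant function $b_v:\Omega^2\to\RZ$. For the groups in Table $2$, this amounts to the criterion given there.
\end{theorem}

\begin{center}
Table $2$: the Hasse norm principle for $\PSL_2(q)$ and the Ree groups\vspace*{2mm}\\
\renewcommand{\arraystretch}{1.15}
{\small
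\begin{tabular}{ll}
$G$ as in Table $1$ & $\Sha(T)=0$ if and only if some $G_v$ contains\\\hline
$\PSL_2(q)$, $q\equiv 1\pmod 4$ & a Sylow $2$-subgroup of $G$\\
$\PSL_2(q)$, $q\equiv 3\pmod 4$ & a Klein four group\\
${}^2G_2(q)\leq G\leq{\rm Aut}({}^2G_2(q))$ & a Klein four group\\\hline
\end{tabular}}
\end{center}
\medskip

\begin{remark}
If $G$ is primitive and $H\neq 1$, then the Tamagawa number of $T$ is $\tau(T)=1/|\Sha(T)|$ by Ono's formula \cite{Ono63}. Hence $\tau(T)\geq n^{-1/2}$ for $n\geq n_0$.
\end{remark}

The paper is arranged as follows. Section \ref{S2} collects known results on norm one tori. In Section \ref{S3}, we put the method of Drakokhrust and Platonov into the form that we need. Sections \ref{S4}, \ref{S5} and \ref{S6} contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3} respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Norm one tori and Hasse norm principle}\label{S2}

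For a finite group $G$ acting on a finite set $\Omega\neq\emptyset$, let $J_\Omega$ be the quotient of $\bZ[\Omega]$ by the sum of all points. In the situation of Section \ref{S1}, $J_\Omega$ is the character module of $T$. For a $G$-module $M$, put
\[
\Sha^i_\omega(G,M)=\Ker\Bigl\{H^i(G,M)\to\prod_{g\in G}H^i(\langle g\rangle,M)\Bigr\}.
\]
Following Dvornicich and Zannier \cite{DZ01}, we write $\Hl$ for $\Sha^1_\omega$. For a finite group $M$, we put $M^\vee=\Hom(M,\RZ)$.

\begin{theorem}[{Colliot-Th\'el\`ene and Sansuc \cite[Proposition 9.5]{CTS87}}]\label{thCTS}
For any field $k$, we have $\HP\simeq\Sha^2_\omega(G,J_\Omega)$.
\end{theorem}

Now let $k$ be a global field. Then $A(T)$ is the quotient of $\prod_vT(k_v)$ by the closure of $T(k)$, and $\Sha(T)$ is the kernel of $H^1(k,T)\to\prod_vH^1(k_v,T)$. The {\it Hasse norm principle} holds for $K/k$ if every element of $k^\times$ which is the norm of an idele of $K$ is the norm of an element of $K$. Ono \cite[page 70]{Ono63} identified $\Sha(T)$ with the quotient of the first group of norms by the second. Hence the principle holds if and only if $\Sha(T)=0$.

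\begin{theorem}[{Voskresenskii \cite[Theorem 6]{Vos70}; Tate, see \cite[Theorem 6.10]{PR94}}]\label{thVT}
Let $k$ be a global field. There is an exact sequence
\[
0\to A(T)\to\HP^\vee\to\Sha(T)\to 0,
\]
and $\Sha(T)^\vee\simeq\Ker\{H^2(G,J_\Omega)\to\prod_vH^2(G_v,J_\Omega)\}$.
\end{theorem}

By Chebotarev's theorem, the last kernel lies in $\Sha^2_\omega(G,J_\Omega)$. The two are equal if all $G_v$ are cyclic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drakokhrust and Platonov's method and invariant cocycles}\label{S3}

Let $\Phi^G(H)$ be the group generated by the elements $h^{-1}h'$, where $h,h'\in H$ are conjugate in $G$. Let $\wt G$ be a Schur cover of $G$ and $\wt H$ be the preimage of $H$. Drakokhrust and Platonov \cite{DP87} and Drakokhrust \cite{Dra89} showed that $\Sha(T)\simeq(\wt H\cap[\wt G,\wt G])/\Phi^{\wt G}(\wt H)$ when $L/k$ is unramified. We use this result in dual form, written in terms of the cochain complex from the theory of two-graphs (see Cameron \cite{Cam77}). The proofs are short and we include them.

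In this section, $G$ is any finite group acting on a set $\Omega$ with $n\geq 1$ elements. Let $C^i={\rm Map}(\Omega^{i+1},\RZ)$, with
\[
\delta f(x_0,\ldots,x_{i+1})=\sum_j(-1)^jf(x_0,\ldots,\widehat{x_j},\ldots,x_{i+1}),
\]
and let $Z^i\subset C^i$ be the kernel of $\delta$. The sequence $0\to\RZ\to C^0\to C^1\to\cdots$ is exact. A cocycle $f\in Z^2$ satisfies
\begin{equation}\label{eqcoc}
f(x,y,z)=f(w,y,z)-f(w,x,z)+f(w,x,y).
\end{equation}

\begin{definition}
We put $\cH(G)=\cH(G,\Omega)=(Z^2)^G/\delta((C^1)^G)$. A {\it stable character} is a function $\chi:\bigcup_xG_x\to\RZ$ which is invariant under conjugation by $G$ and is a homomorphism on each stabilizer $G_x$. These form a group $\St(G,\Omega)$. If $\Omega=G/H$, we identify it with $\St_G(H)=(H/\Phi^G(H))^\vee$.
\end{definition}

The group $\cH(G)$ depends only on the image of $G$ in the symmetric group of $\Omega$. Summing \eqref{eqcoc} over $w$ shows that
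\begin{equation}\label{eqn}
n\,\cH(G)=0.
\end{equation}
The sequence $0\to Z^1\to C^1\to Z^2\to 0$ gives
\begin{equation}\label{eqker}
\cH(G)=\Ker\{H^1(G,Z^1)\to H^1(G,C^1)\}.
\end{equation}
In particular, the $p$-part of $\cH(G)$ restricts injectively to a Sylow $p$-subgroup.

\begin{proposition}[{cf. \cite{DP87}, \cite{Dra89}}]\label{propDP}
There are the following natural maps, compatible with restriction to subgroups:\\
{\rm (i)} an injection ${\rm Coker}\{G^\vee\to\St(G,\Omega)\}\to\cH(G)$, which is bijective if $H^2(G,\RZ)=0$;\\
{\rm (ii)} an isomorphism $\cH(G)\simeq\Sha^2_\omega(G,J_\Omega)$.
\end{proposition}

\begin{proof}
(i) By Shapiro's lemma, $H^1(G,C^0)$ is the group of conjugation-invariant families $\chi_x\in G_x^\vee$. Likewise $H^1(G,C^1)$ is the group of such families $\chi_{x,y}\in(G_x\cap G_y)^\vee$. The map $\delta$ sends $(\chi_x)$ to $(\chi_y-\chi_x)$, so its kernel is $\St(G,\Omega)$. Now use \eqref{eqker} and the exact sequence
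\[
G^\vee\to H^1(G,C^0)\to H^1(G,Z^1)\to H^2(G,\RZ).
\]

(ii) We have $Z^1\simeq J_\Omega\otimes\RZ$, so $H^1(D,Z^1)\simeq H^2(D,J_\Omega)$ for all $D\leq G$. By the description in (i), a class in $H^1(G,C^1)$ which vanishes on all cyclic subgroups is zero. Hence $\Sha^2_\omega(G,J_\Omega)\subset\cH(G)$. For the converse, it suffices to show that $\cH(D)=0$ for a cyclic $p$-group $D$. The subgroups of $D$ form a chain. So a stable character is a character of the largest stabilizer, and it extends to $D$. Since $H^2(D,\RZ)=0$, (i) gives $\cH(D)=0$.
\end{proof}

By Theorem \ref{thCTS}, our task is to compute $\cH(G)$. For a perfect group $N$, let $\wt N$ denote its universal central extension. It is perfect and $H^2(\wt N,\RZ)=0$, so
\begin{equation}\label{eqperf}
\cH(N,\Omega)\simeq\St(\wt N,\Omega).
\end{equation}

\begin{lemma}\label{lemRes}
If $N$ is a perfect transitive normal subgroup of $G$, then the restriction $\cH(G)\to\cH(N)^G$ is injective.
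\end{lemma}

\begin{proof}
Since $(C^0)^N=\RZ$ and $N^\vee=0$, we have $(Z^1)^N=0$. Apply \eqref{eqker} and the inflation-restriction sequence.
\end{proof}

Let $V$ be a finite $\bF_p$-space and $\Alt(V)$ be the group of alternating bi-additive maps $V\times V\to\RZ$. For $\beta\in\Alt(V)$, the cocycle $f_\beta=\delta\beta$ is given by
\[
f_\beta(x,y,z)=\beta(y-x,z-x).
\]

\begin{proposition}\label{propAff}
Let $G=V\rtimes G_0$ act on $\Omega=V$.\\
{\rm (i)} There is an exact sequence
\[
0\to\Hl(G_0,V^\vee)\to\cH(G)\xrightarrow{\kappa}\Alt(V)^{G_0},
\]
where $\kappa(f)(u,v)=f(0,u,u+v)-f(0,v,u+v)$. We have $\kappa(f_\beta)=2\beta$.\\
{\rm (ii)} Assume that $V$ is irreducible with ${\rm End}_{G_0}(V)=\bF_q$, and that $\Alt(V)^{G_0}\neq 0$. Then $\Alt(V)^{G_0}\simeq\bF_r$ with $r=q$ or $r=q^{1/2}$. This $r$ is the largest prime power such that $V$ has a $G_0$-invariant structure of symplectic $\bF_r$-space.
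\end{proposition}

\begin{proof}
(i) The complex $(C^\bullet)^V$ is the standard complex for $H^*(V,\RZ)$, and $\kappa$ induces the commutator isomorphism $H^2(V,\RZ)\simeq\Alt(V)$. Thus $\Ker\,\kappa=B^{G_0}/\delta((C^1)^G)$, where $B=\delta((C^1)^V)$. We have $(C^1)^V={\rm Map}(V,\RZ)$ and $(Z^1)^V=V^\vee$. The sequence $0\to V^\vee\to{\rm Map}(V,\RZ)\to B\to 0$ then gives
\[
\Ker\,\kappa=\Ker\{H^1(G_0,V^\vee)\to H^1(G_0,{\rm Map}(V,\RZ))\}.
\]
By Shapiro's lemma, the class of a cocycle $(\lambda_g)$ lies in this kernel if and only if each $\lambda_g$ vanishes on $V^g$. This says that $\lambda_g\in(g-1)V^\vee$ for all $g$, as required.

(ii) A non-zero $\beta\in\Alt(V)^{G_0}$ is non-degenerate. So every invariant bi-additive map has the form $\beta_\lambda=\beta(\lambda\,\cdot,\cdot)$ with $\lambda\in\bF_q$. Taking adjoints is an automorphism of $\bF_q$ of order at most $2$. Let $\bF_r$ be its fixed field. Then $\beta_\lambda$ is skew-symmetric if and only if $\lambda\in\bF_r$. In that case it is alternating; for $p=2$, write $\lambda=\mu^2$ with $\mu\in\bF_r$. Hence $\Alt(V)^{G_0}\simeq\bF_r$, and $\beta=\frac1p{\rm Tr}_{\bF_r/\bF_p}\circ\omega$ for an invariant symplectic $\bF_r$-form $\omega$. Conversely, an invariant symplectic $\bF_{r'}$-form $\omega'$ gives $r'$ distinct invariant maps $\frac1p{\rm Tr}(\lambda\omega')$.
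\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th1}}\label{S4}

In this section, $G$ is doubly transitive. For $n=2$ the group $G$ is cyclic and $\cH(G)=0$, so we assume $n\geq 3$. We call $f\in Z^2$ {\it alternating} if it vanishes when two arguments coincide and changes sign when two arguments are exchanged. Let $\cZ(G)$ be the group of $G$-invariant alternating cocycles. It contains the cocycle $\varepsilon$ which has the value $1/2$ on all triples of distinct points.

\begin{lemma}\label{lemAlt}
We have $\cH(G)=\cZ(G)/\langle\varepsilon\rangle$. In particular, $\cH(G)\to\cH(S)$ is injective for any doubly transitive subgroup $S\leq G$. An invariant cocycle which is not constant on triples of distinct points has a non-zero class.
\end{lemma}

\begin{proof}
An invariant $1$-cochain $b$ has one value $t_0$ on the diagonal and one value $t_1$ off it. For distinct $x,y,z$ we have
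\[
\delta b(x,x,x)=t_0,\qquad\delta b(x,y,x)=2t_1-t_0,\qquad\delta b(x,y,z)=t_1.
\]
This proves the last assertion. It also shows that the alternating cocycles of the form $\delta b$ are $0$ and $\varepsilon$, and that every class has a representative $f$ with $f(x,y,x)=0$ for all $x,y$. For such $f$, the equation $\delta f=0$ at $(x,x,x,y)$ and $(x,y,y,y)$ gives $f(x,x,y)=f(x,y,y)=0$. At $(x,y,z,y)$ and $(y,x,y,z)$, it then gives $f(x,z,y)=f(y,x,z)=-f(x,y,z)$.
\end{proof}

We call the orbits of $G_x\cap G_y$ on $\Omega\setminus\{x,y\}$, for fixed $x\neq y$, the {\it triple orbits}. An element $f\in\cZ(G)$ is determined by the values of $f(x,y,\cdot)$ on them.

\begin{lemma}\label{lemOrb}
{\rm (i)} Assume that $\Omega$ is an affine or projective space of dimension at least $2$ and that the ordered non-collinear triples form one $G$-orbit. Then $\cH(G)=0$.\\
{\rm (ii)} If a triple orbit is the only one of its length, then $2f$ vanishes on it for all $f\in\cZ(G)$.\\
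{\rm (iii)} If $0\neq f\in\cZ(G)$, then $f(x,y,z)\neq 0$ for at least $n/3$ points $z$.\\
{\rm (iv)} If there are $m$ triple orbits and their lengths are distinct, then $|\cH(G)|\leq 2^{m-1}$. If moreover one length is less than $n/3$, then $|\cH(G)|\leq 2^{m-2}$.
\end{lemma}

\begin{proof}
(i) Any $f\in\cZ(G)$ has a constant value $t=-t$ on non-collinear triples. After adding $\varepsilon$ if necessary, $t=0$. For collinear $x,y,z$, apply \eqref{eqcoc} with $w$ off their line.

(ii) An element exchanging $x$ and $y$ preserves this orbit. Hence, for $z$ in the orbit, $(x,y,z)$ and $(y,x,z)$ lie in the same $G$-orbit.

(iii) The number $a$ of such $z$ does not depend on $x\neq y$. If $f(x,y,z)\neq 0$, then for every $w$ one of the three terms on the right of \eqref{eqcoc} is non-zero. So $n\leq 3a$.

(iv) By (ii), $\cZ(G)$ is a subgroup of $(\bZ/2\bZ)^m$. In the second case it is a proper subgroup by (iii).
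\end{proof}

\noindent{\it Proof of Theorem \ref{th1}.}
If $G$ is triply transitive, then $\cH(G)=0$ by Lemma \ref{lemOrb} (iv). The case $G=A_4$ is in \cite{Kun84}. So we may assume $n\geq 5$. By Burnside's theorem, $G$ is almost simple or affine.

\medskip
(1) {\it $G$ is almost simple.} By \cite[Theorem 5.3]{Cam81}, $G$ has a doubly transitive normal subgroup $S$ which is one of the following:
\begin{itemize}
\item $A_n$, $\PSL_2(2^a)$ or a Mathieu group, acting triply transitively;
\item $\PSL_d(q)$ $(d\geq 3)$ on a projective space, $A_7$ on the $15$ points of $\mathbb{P}^3(\bF_2)$, or $\PSL_2(11)$ on $11$ points;
\item $\PSL_2(q)$ ($q\geq 5$ odd), $\PSU_3(q)$ $(q\geq 3)$, $\Sz(q)$ $(q\geq 8)$ or ${}^2G_2(q)$ $(q\geq 3)$, with $n=q+1$, $q^3+1$, $q^2+1$, $q^3+1$ respectively;
\item $\Sp_{2a}(2)$, ${\rm HS}$ or ${\rm Co}_3$, with $n$ as in Table $1$ and $G=S$.
\end{itemize}

(1-1) The first two items. We show that $\cH(S)=0$, which gives $\cH(G)=0$ by Lemma \ref{lemAlt}. The triply transitive groups have been treated. Lemma \ref{lemOrb} (i) applies to $\PSL_d(q)$. It also applies to $A_7$: this group contains no transvection, so it acts freely on the $15\cdot14\cdot12=|A_7|$ non-collinear triples. For $n=11$, use \eqref{eqn} and restrict to a cyclic Sylow $11$-subgroup.

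(1-2) The third item. Let $p$ be the defining characteristic. If $S\neq{}^2G_2(3)$, then $\wt S$ is a central extension of $\SL_2(q)$, $\SU_3(q)$, $\Sz(q)$ or ${}^2G_2(q)$ by a $p$-group \cite[Theorem 5.1.4]{KL90}. The group ${}^2G_2(3)={\rm P\Gamma L}_2(8)$ has trivial Schur multiplier, and in this case we put $\wt S=S$. A point stabilizer in $\wt S$ has a normal Sylow $p$-subgroup with cyclic quotient, of order $q^2-1$ in the unitary case and $q-1$ otherwise. Since $p\nmid n$, Proposition \ref{propDP} (i) and \eqref{eqn} show that $\cH(S)$ is cyclic of order dividing
\[
2,\qquad q+1,\qquad 1,\qquad 2
\]
in the four cases respectively. This settles the Suzuki groups. In the other three cases, we exhibit the classes.

(1-2-1) $S=\PSL_2(q)$. Let $\eta:\bF_q^\times\to\RZ$ be the character of order $2$. Choose a vector $v_x$ on each line $x\in\Omega$. Put $b(x,x)=0$ and $b(x,y)=\eta(\det(v_x,v_y))$ for $x\neq y$. Rescaling the vectors changes $b$ by a coboundary. So $f=\delta b$ is independent of the choices, and it is invariant under ${\rm P\Sigma L}_2(q)$. On the lines through $(1,0)$, $(0,1)$, $(t,1)$ its value is $\eta(-t)$, which is not constant. Hence $\cH(G)\simeq\bZ/2\bZ$ if $G\leq{\rm P\Sigma L}_2(q)$. Otherwise $G$ contains a map $t\mapsto\mu t^\sigma$ with $\mu$ a non-square, and $G$ is triply transitive.

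(1-2-2) $S=\PSU_3(q)$. Here $\Omega$ is the set of isotropic lines for the form $\langle u,v\rangle=u_1v_3^q+u_2v_2^q+u_3v_1^q$ on $\bF_{q^2}^3$. Let $\psi$ be a character of $\bF_{q^2}^\times/\bF_q^\times$, so that $\psi(t^q)=-\psi(t)$. Put $b(x,x)=0$ and $b(x,y)=\psi(\langle v_x,v_y\rangle)$ for $x\neq y$. As before, $f_\psi=\delta b$ is independent of the vectors $v_x$, and $f_\psi\in\cZ(S)$. For each $t\neq 0$ there is an isotropic vector $(t,u,1)$. On the lines through $(1,0,0)$, $(0,0,1)$, $(t,u,1)$ the value of $f_\psi$ is $-\psi(t)$. So $\psi\mapsto[f_\psi]$ is injective, and it is an isomorphism onto $\cH(S)$ by the bound above. An element of $G$ with field automorphism $\sigma$ pulls $f_\psi$ back to $f_{\psi\circ\sigma}$. Hence $\cH(G)\simeq\{\psi\mid(s-1)\psi=0\}$, which is cyclic of order $\gcd(q+1,s-1)$.

(1-2-3) $S={}^2G_2(q)$. The index $[G:S]$ is odd, so $|H|$ is twice an odd number. The character $\chi$ of $H$ of order $2$ is non-zero exactly on the elements of even order. Therefore it is stable. Since $G^\vee$ has odd order, $\chi$ gives a non-zero class and $\cH(G)\simeq\bZ/2\bZ$.

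(1-3) $G=\Sp_{2a}(2)$. Let $\omega$ be the symplectic form on $V=\bF_2^{2a}$. The quadratic forms with polar form $\omega$ form an affine space under $V$, and $\Omega$ consists of those of one type. For $Q\in\Omega$, the points of $\Omega$ are the forms $Q+\omega(u,\cdot)$ with $Q(u)=0$. By Witt's theorem, there are two triple orbits. They are distinguished by the invariant cocycle $f(x,y,z)=\frac12\omega(y-x,z-x)$, and their lengths are $2^{2a-2}$ and $2^{2a-2}\pm2^{a-1}-2$. Lemmas \ref{lemAlt} and \ref{lemOrb} (iv) give $\cH(G)\simeq\bZ/2\bZ$.

(1-4) $G={\rm HS}$ or ${\rm Co}_3$. The stabilizer $H$ acts on the remaining points as it does on the edges of the Hoffman-Singleton graph (resp. the vertices of the McLaughlin graph). So the triple orbits have lengths $12,72,90$ (resp. $112,162$); see \cite{BCN89}. Thus $|\cH(G)|\leq 2$. By Taylor \cite[Section 6]{Tay77}, $G$ preserves a two-graph which is neither empty nor complete. One half of its indicator function lies in $\cZ(G)\setminus\langle\varepsilon\rangle$. Hence $\cH(G)\simeq\bZ/2\bZ$.

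\medskip
(2) {\it $G=V\rtimes G_0$ is affine, $n=p^d\geq 5$.} The map
\[
\iota:\Alt(V)^{G_0}\to\cH(G),\qquad\beta\mapsto[f_\beta],
\]
is injective. Indeed, $f_\beta(0,u,v)=\beta(u,v)$. If $f_\beta=\varepsilon$ and $u\neq 0$, then the kernel of $\beta(u,\cdot)$ equals $\{0,u\}$ and has index $2$, so $n=4$. By Proposition \ref{propAff} (ii), it remains to prove that $\iota$ is surjective if $G_0\neq G_2(2)'$, and to treat $G_2(2)'$. By Lemma \ref{lemAlt}, surjectivity for a subgroup of $G_0$ which is transitive on $V\setminus\{0\}$ implies surjectivity for $G_0$.

By Hering's theorem (see \cite[Appendix 1]{Lie87}), one of the following holds:
\begin{itemize}
\item $G_0\leq{\rm\Gamma L}_1(p^d)$;
\item $G_0$ has a normal subgroup $\SL_a(q)$ $(a\geq 3)$, $\Sp_{2a}(q)$ $(a\geq 1)$ or $G_2(q)'$ ($q$ even), with $n=q^a$, $q^{2a}$, $q^6$ respectively;
\item $n=16$ and $G_0=A_6$ or $A_7$;
\item $p$ is odd and $G_0$ has a normal subgroup $Q_8$, $2^{1+4}$, $\SL_2(5)$ or $\SL_2(13)$.
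\end{itemize}

(2-1) $G_0\geq\SL_a(q)$ with $a\geq 3$, or $G_0=A_7$. Then $\cH(G)=0$ by Lemma \ref{lemOrb} (i).

(2-2) The other cases with $p$ odd, and $G_0\leq{\rm\Gamma L}_1(2^d)$. Here $G_0$ has a non-trivial normal $p'$-subgroup $E$, namely $G_0\cap\bF_{p^d}^\times$ or the centre of the normal subgroup in the list. It has no non-zero fixed point on $V^\vee$. So $H^1(G_0,V^\vee)=0$ and $\kappa$ is injective. If $p$ is odd, then $\kappa\iota=2$ is bijective, and hence so is $\iota$.

For $p=2$, we show that $\Alt(V)^{G_0}=0$. Otherwise $d$ is even and $V$ is self-dual. A generator $t$ of $E$ has the eigenvalues $t^{2^i}$, so $t^{2^i}=t^{-1}$ for some $0\leq i<d$. We may replace $i$ by $d-i$. Hence $|E|\leq 2^{d/2}+1$, and $E$ has $m\geq 2^{d/2}-1$ orbits on $V\setminus\{0\}$. They are permuted transitively by $G_0/E$, so $m$ divides $d$. As $m$ is odd, $2^{d/2}-1\leq d/2$. This gives $d=2$, a contradiction.

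(2-3) $G_0=\Sp_{2a}(q)$ or $G_2(q)$, with $q\geq 4$ even. Then $G_0$ preserves a symplectic $\bF_q$-form $\omega$. For each $t\neq 0$, it is transitive on the pairs $(u,v)$ with $\omega(u,v)=t$. For $G_2(q)$ this holds because the group is transitive on pairs of non-orthogonal points \cite[Appendix]{CK79}, and a split torus acts on two opposite weight vectors by $(\mu,\mu^{-1})$ with $\mu$ arbitrary.

Let $f\in\cZ(G)$. There is a function $\phi$ on $\bF_q^\times$ with $f(0,u,v)=\phi(\omega(u,v))$ whenever $\omega(u,v)\neq 0$. As $\omega$ is symmetric, $2\phi=0$. Any $t_1,t_2,t_3\in\bF_q^\times$ occur as $\omega(u,v)$, $\omega(v,w)$, $\omega(u,w)$. So \eqref{eqcoc} for the points $0,u,v,w$ gives
\[
\phi(t_1)+\phi(t_2)+\phi(t_3)+\phi(t_4)=0\qquad\text{if }t_i\in\bF_q^\times\text{ and }\textstyle\sum t_i=0.
\]
Therefore $\lambda(\xi)=\phi(t)+\phi(t+\xi)$ does not depend on $t\notin\{0,\xi\}$. Choosing $t\notin\{0,\xi,\xi+\xi'\}$ shows that $\lambda(\xi+\xi')=\lambda(\xi)+\lambda(\xi')$. It follows that $\phi-\lambda$ is constant on $\bF_q^\times$.

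Put $\beta=\lambda\circ\omega\in\Alt(V)^{G_0}$. After subtracting $f_\beta$ and possibly $\varepsilon$, we have $f(x,y,z)=0$ whenever $\omega(y-x,z-x)\neq 0$. Let $u\neq v$ be non-zero with $\omega(u,v)=0$. Since $q\geq 4$, some $w$ is orthogonal to none of $u$, $v$, $u+v$. Then \eqref{eqcoc} gives $f(0,u,v)=0$. So $f=0$, and $\iota$ is surjective.

(2-4) $G_0=\Sp_{2a}(2)$ $(a\geq 2)$, $A_6$ or $G_2(2)$. The triple orbits have lengths $2^{2a-1}-2,\,2^{2a-1}$ in the first case, $6,8$ in the second and $6,24,32$ in the third. So $|\cH(G)|\leq 2$ by Lemma \ref{lemOrb} (iv). Since $\Alt(V)^{G_0}\neq 0$, the map $\iota$ is surjective.

(2-5) $G_0=G_2(2)'\simeq\PSU_3(3)$. This group does not embed in $\Sp_2(8)$, so $\Alt(V)^{G_0}=\{0,\beta\}$. For $f\in\cZ(G)$, translation by $u+v$ gives $f(0,v,u+v)=f(u+v,u,0)=-f(0,u,u+v)$. Hence
\[
2f=f_{\kappa(f)}\qquad\text{and}\qquad 4f=0.
\]
The $64$ equiangular lines of Hoggar in $\mathbb{C}^8$ are not real, and their unitary symmetries induce the group $G$ (see Zhu \cite[Section 3]{Zhu15} and \cite[Theorem 1.3]{IM}). Let $e_x$ be unit vectors on these lines, and put
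\[
f_0(x,y,z)=\tfrac{1}{2\pi}\arg\bigl(\langle e_x,e_y\rangle\langle e_y,e_z\rangle\langle e_z,e_x\rangle\bigr).
\]
Then $f_0\in\cZ(G)$. If all these triple products were real, the Gram matrix could be made real by rescaling. So $2f_0\neq 0$. Thus $2f_0=f_\beta$ and $[f_0]$ has order $4$.

The triple orbit of length $32$ in (2-4) is $\{v\mid\beta(u,v)\neq 0\}$. On it $f_0(0,u,\cdot)$ takes both values $\pm1/4$, since $f_0$ is alternating. So it splits under $G$ into two orbits of length $16$, on which any $f\in\cZ(G)$ has opposite values. The transitive actions of $\PSU_3(3)$ of degree $63$ have rank at most $5$ \cite{ATLAS}, so the orbits of lengths $6$ and $24$ do not split. By Lemma \ref{lemOrb} (ii) and (iii), $\cZ(G)$ is a proper subgroup of $(\bZ/2\bZ)^2\oplus\bZ/4\bZ$. Hence $|\cH(G)|\leq 4$ and $\cH(G)\simeq\bZ/4\bZ$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th2}}\label{S5}

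We first state the results on finite groups that we use. In this section, $S$ is a non-abelian finite simple group.

\begin{theorem}[{O'Nan and Scott, see \cite{LPS88}}]\label{thONS}
Let $G$ be primitive and not affine. Then its socle is $N=S_1\times\cdots\times S_m$ with all $S_i$ isomorphic to one group $S$, and one of the following holds.\\
{\rm (a)} $G$ is of diagonal type. There is a partition of $\{1,\ldots,m\}$ into blocks $I$ with $|I|\geq 2$ such that $N\cap H$ is a product of full diagonal subgroups of the groups $\prod_{i\in I}S_i$.\\
{\rm (b)} $H$ permutes the $S_i$ transitively and $N\cap H=\prod_i(S_i\cap H)$. The subgroup $R=S_1\cap H$ of $S=S_1$ satisfies
\begin{itemize}
\item[$(*)$] $R=1$, or $R=S\cap M$ for a maximal subgroup $M\not\supset S$ of an almost simple group with socle $S$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thSimple}
{\rm (i) (Kunyavskii \cite{Kun10})} The Bogomolov multiplier of $S$ is trivial. That is, the centre $Z(\wt S)$ is generated by the commutators $[a,b]$ $(a,b\in\wt S)$ which it contains.\\
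{\rm (ii) (Burness, Liebeck and Shalev \cite{BLS13})} A subgroup $R\leq S$ satisfying $(*)$ is generated by four elements.\\
{\rm (iii) (Liebeck and Shalev \cite{LS96}, L\"ubeck and Malle \cite{LM99})} Apart from $\PSp_4(2^j)$, $\PSp_4(3^j)$, $\Sz(2^j)$ and finitely many other groups, $S$ is generated by an involution and an element of order $3$.\\
{\rm (iv) (Nuzhin \cite{Nuz97})} For $j\geq 2$, the group $\PSp_4(3^j)$ is generated by three involutions, two of which commute.
\end{theorem}

\begin{theorem}\label{thH1}
Let $U$ be a faithful irreducible module for a finite group $\Gamma$ over $\overline{\bF}_p$.\\
{\rm (i) (Guralnick and Hoffman \cite{GH98})} $\dim H^1(\Gamma,U)\leq\frac12\dim U$.\\
{\rm (ii) (Guralnick and Tiep \cite{GT11})} If $\Gamma$ is simple of Lie type in characteristic different from $p$, then $\dim H^1(\Gamma,U)$ is bounded in terms of the rank of $\Gamma$.\\
{\rm (iii) (Sin \cite{Sin92})} If $p=2$ and $\Gamma=\Sp_4(2^j)$ or $\Sz(2^j)$ with $j$ large, then $\dim H^1(\Gamma,U)\leq 1$.
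\end{theorem}

\begin{theorem}[{Larsen and Pink \cite[Theorem 0.2]{LP11}}]\label{thLP}
A finite subgroup $\Gamma$ of ${\rm GL}_m(\overline{\bF}_p)$ has normal subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ such that $[\Gamma:\Gamma_1]$ is bounded in terms of $m$ alone, $\Gamma_1/\Gamma_2$ is a product of non-abelian simple groups, $\Gamma_2/\Gamma_3$ is an abelian $p'$-group and $\Gamma_3$ is a $p$-group.
\end{theorem}

For affine groups, Theorem \ref{thH1} (i) and Proposition \ref{propAff} give only $|\cH(G)|\leq n$. To reach $\sqrt n$, we need a strict inequality for locally trivial classes. The method of bounding cocycles through generators goes back to Aschbacher and Guralnick \cite{AG84} and \cite{GH98}.

\begin{lemma}\label{lemStrict}
If $|S|$ is sufficiently large, then $\dim\Hl(S,U)<d/2$ for every prime $p$ and every irreducible $\overline{\bF}_pS$-module $U$ of dimension $d\geq 3$.
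\end{lemma}

\begin{proof}
Put $h=\dim\Hl(S,U)$. Suppose first that $S=\langle x,y\rangle$ with $x^2=y^3=1$. Let $a=\dim U^x$ and $b=\dim U^y$. A locally trivial cocycle is determined by its values at $x$ and $y$, which lie in $(x-1)U$ and $(y-1)U$. The coboundaries form a space of dimension $d$. Hence $h\leq d-a-b$.

We have $b\geq 1$. Otherwise $y^2+y+1=0$ on $U$. For an eigenvector $u$ of $xy$, the space $\langle u,xu\rangle=\langle u,yu\rangle$ would then be a submodule of dimension at most $2$.

We also have $d-b\leq 2a$. For $p=2$ this is clear, since $a\geq d/2$. For odd $p$, an eigenspace of $y$ meets the $(-1)$-eigenspace of $x$ trivially, so it has dimension at most $a$. This gives the claim for $p>3$. For $p=3$ we have $d\leq 3b$, so $d-b\leq 2b\leq 2a$. Therefore $h\leq(d-b)/2<d/2$.

It remains to treat the three families in Theorem \ref{thSimple} (iii). If $p$ is not the defining characteristic, then $h$ is bounded by Theorem \ref{thH1} (ii), while $d\to\infty$ as $|S|\to\infty$ \cite[Table 5.3.A]{KL90}. If the defining characteristic is $p=2$, then $h\leq 1$ by Theorem \ref{thH1} (iii).

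Finally let $S=\PSp_4(3^j)$ and $p=3$. By Theorem \ref{thSimple} (iv), $S$ is generated by a Klein four group $E$ and an involution $t$. Represent a locally trivial class by a cocycle $\gamma$ which vanishes on $E$. Then $\gamma$ is determined by $\gamma(t)$. Let $x\in E$ be an involution. The dihedral group $\langle x,t\rangle$ has a cyclic Sylow $3$-subgroup, so $\gamma$ is a coboundary on it. Hence $\gamma(t)\in(t-1)U^x$. The coboundaries vanishing on $E$ form a space of dimension $\dim U^E$, so $h\leq\dim U^x-\dim U^E$. Summing over the three involutions of $E$ gives $3h\leq d$.
\end{proof}

For the other primitive groups, we need the following bound on stable characters.

\begin{lemma}\label{lemThird}
Let $R\leq S$ satisfy $(*)$, and let $\wt R$ be its preimage in $\wt S$. Then $\St=\St_{\wt S}(\wt R)$ is generated by six elements, and $|\St|\leq c\,[S:R]^{1/3}$ for an absolute constant $c$.
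\end{lemma}

\begin{proof}
The group $Z(\wt S)$ is generated by two elements \cite[Theorem 5.1.4]{KL90}. By Theorem \ref{thSimple} (ii), $\wt R$ is generated by six elements. The same then holds for $\St\leq\wt R^\vee$.

For the bound, put $\nu=[S:R]$ and let $\chi\in\St$. We may ignore finitely many groups $S$.

Let $S$ be alternating, with $|Z(\wt S)|=2$, and let $i$ be prime to $|\wt S|$. A permutation is conjugate to its $i$-th power in the symmetric group, hence to its $i^2$-th power in $S$. So $2(i^2-1)\chi=0$ for all such $i$. This gives $48\chi=0$ and $|\St|\leq 48^6$.

We may now assume that $\wt S=\mathbf{G}^F$, where $\mathbf{G}$ is a simple simply connected group of rank $\ell$ over $\overline{\bF}_p$ and $F$ is a Steinberg endomorphism. Let $q>1$ be the real number such that some power $F^j$ is the split Frobenius map for $\bF_{q^j}$.

\smallskip
{\it Large rank.} Let $\ell>8$. Then $\mathbf{G}$ is classical and $F^2$ is split. A semisimple element $g\in\wt S$ satisfies $g=F^2(g)$, so it is conjugate to $g^{q^2}$ in $\mathbf{G}$. Its centralizer is connected, so the two are conjugate in $\wt S$. A unipotent element has order at most $(2\ell+1)p$. Hence $\St$ has exponent at most $(2\ell+1)q^3$, and
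\[
|\St|\leq(2\ell+1)^6q^{18}.
\]
On the other hand $\nu\geq q^\ell$ \cite[Table 5.2.A]{KL90}. So $|\St|\leq\nu^{1/3}$ once $\ell$ exceeds an absolute constant.

From now on $\ell$ is bounded, and $\ll$ denotes inequality up to an absolute constant.

\smallskip
{\it Bounded rank, $O_p(R)\neq 1$.} Put $Q=O_p(R)$. By maximality, $M$ is the normalizer of $Q$, so $R=N_S(Q)$. By the Borel-Tits theorem \cite[Section 3.1]{GLS98}, $R$ is parabolic. Thus $p\nmid\nu$, and $\chi$ vanishes on $p$-elements by \eqref{eqn} and \eqref{eqperf}. So $\chi$ is determined by its restriction to $\mathbf{T}^F\leq\wt R$, where $\mathbf{T}$ is a maximally split maximal torus.

Since $\mathbf{G}$ is simply connected, $\mathbf{T}^F$ is the product of at most $\ell$ cyclic groups, namely the corresponding tori of the fundamental subgroups of rank one \cite[Section 2.4]{GLS98}. In a subgroup of type $\SL_2$, $\Sz$ or ${}^2G_2$, the Weyl element inverts this torus. The only other possibility is $\SU_3(q)$, where it acts by $t\mapsto t^{-q}$. This type occurs only for $\wt S=\SU_{2a+1}(q)$, and then only once. So $|\St|\leq 2^\ell$ unless $\wt S=\SU_{2a+1}(q)$. In that case $|\St|\leq 2^\ell(q+1)$ and $\nu>q^3$.

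\smallskip
{\it Bounded rank, $O_p(R)=1$.} Embed $\mathbf{G}$ in ${\rm GL}_m$ with $m$ bounded, and apply Theorem \ref{thLP} to $\wt R$. We have $\Gamma_3=1$. So $\Gamma_2$ is an abelian group of semisimple elements, generated by $m$ elements, whose image in $\wt R^{ab}$ has bounded index. It normalizes a maximal torus of $\mathbf{G}$ \cite[II.5.16]{SS70}. Let $w$ be the order of the Weyl group and $\Gamma_0$ be the group of $w$-th powers in $\Gamma_2$. Then $\Gamma_0$ lies in that torus, is normal in $\wt R$ and has bounded index in $\Gamma_2$. Hence the restriction $\St\to\Gamma_0^\vee$ has bounded kernel.

If $\ell=1$, every semisimple element of $\wt S$ is conjugate to its inverse. Then $2\chi$ vanishes on $\Gamma_0$, and $|\St|\ll 1$.

Let $\ell\geq 2$. The connected centralizer $\mathbf{L}$ of $\Gamma_0$ is $F$-stable and reductive of maximal rank, and $\Gamma_0\leq Z(\mathbf{L})^F$. Put $\mathbf{Z}=Z(\mathbf{L})^\circ$ and $z=\dim\mathbf{Z}$. The root system of $\mathbf{L}$ is one of boundedly many, so $[Z(\mathbf{L}):\mathbf{Z}]\ll 1$. Therefore
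\[
|\St|\ll|\Gamma_0|\ll q^z.
\]
The group $\wt R$ normalizes the Levi subgroup $\mathbf{M}=C_{\mathbf{G}}(\mathbf{Z})$, which has index at most $w$ in its normalizer. So $\nu\gg q^{\dim\mathbf{G}-\dim\mathbf{M}}$.

For a suitable base, the roots of $\mathbf{M}$ are spanned by a set of simple roots which omits at least $z$ of them. The sum of the simple roots along a path in the Dynkin diagram is a root. Counting the paths with an end point among $z$ omitted roots, we find at least
\[
z\ell-z(z-1)/2\geq z(\ell+1)/2
\]
positive roots outside $\mathbf{M}$. Hence $\nu\gg q^{z(\ell+1)}\geq q^{3z}$, and $|\St|\ll\nu^{1/3}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th2}.}

(1) {\it $G$ is not affine.} The socle $N$ is perfect and transitive, and $\wt N=\prod_i\wt S_i$. Let $\wt N_x$ be the preimage of $N\cap H$. By Lemma \ref{lemRes} and \eqref{eqperf}, $\cH(G)$ embeds in the group of $H$-invariant elements $\chi\in\St_{\wt N}(\wt N_x)$.

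(1-1) Case (a) of Theorem \ref{thONS}. In each block $I$, identify the factors with $S$ so that the diagonal subgroup is the standard one. Then $\wt N_x$ is generated by the centres $Z(\wt S_i)$ and the diagonal copies of $\wt S$. The latter are perfect, so $\chi$ vanishes on them.

Let $i\in I$, and let $a,b\in\wt S$ be such that $z=a^{-1}b^{-1}ab$ is central. Conjugate the element $(a,\ldots,a)$ of the block $I$ by $b$ placed in the $i$-th factor. The result is $(a,\ldots,az,\ldots,a)$, which again lies in $\wt N_x$. As $\chi$ is stable, it vanishes on the copy of $z$ in $\wt S_i$. By Theorem \ref{thSimple} (i), $\chi=0$. This proves (iii).

(1-2) Case (b) of Theorem \ref{thONS}. Now $\wt N_x$ is a product of $m$ copies of $\wt R$, which $H$ permutes transitively. So $\chi$ is determined by its restriction to the first copy, and $\cH(G)$ embeds in $\St_{\wt S}(\wt R)$. Since $n=[S:R]^m$, Lemma \ref{lemThird} proves (ii). It also proves (i) for non-affine $G$.

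\medskip
(2) {\it $G=V\rtimes G_0$ is affine.} The $\bF_pG_0$-module $V$ is faithful and irreducible. Put
\[
\bF_q={\rm End}_{G_0}(V),\qquad n=q^d,\qquad h=\dim_{\bF_q}\Hl(G_0,V^\vee).
\]
By Proposition \ref{propAff}, $|\cH(G)|\leq q^hr$ with $r=|\Alt(V)^{G_0}|\in\{1,q^{1/2},q\}$. Moreover, $d$ is even if $r=q$.

(2-1) $h<d/2$. Then $h\leq(d-1)/2$, and $h\leq d/2-1$ if $d$ is even. In all cases $q^hr\leq q^{d/2}=\sqrt n$.

(2-2) $h\geq d/2$. We reduce to a simple group as in \cite{AG84}. The module $U=V^\vee\otimes_{\bF_q}\overline{\bF}_p$ is faithful and irreducible of dimension $d$, and $H^1(G_0,U)\neq 0$. So $G_0$ has no non-trivial normal $p$-subgroup or $p'$-subgroup. Let $N_0$ be a minimal normal subgroup of $G_0$. It is a product of non-abelian simple groups. As $U^{N_0}=0$, the group $H^1(G_0,U)$ embeds in $H^1(N_0,U)^{G_0}$.

Let $\pi:U\to U_1$ be the projection onto an irreducible $N_0$-summand. Then $\pi_*$ is injective on $H^1(N_0,U)^{G_0}$. Indeed, an invariant class killed by $\pi$ is killed by every $\pi\circ g$ $(g\in G_0)$. These maps embed $U$ as an $N_0$-direct summand of a sum of conjugates of $U_1$.

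The kernel of $N_0$ on $U_1$ is perfect, so dividing by it does not change $H^1(N_0,U_1)$. By Theorem \ref{thH1} (i), $h\leq\frac12\dim U_1$. Therefore $U_1=U$. So $U$ is a tensor product of non-trivial irreducible modules for the simple factors of $N_0$. Since $H^1(N_0,U)\neq 0$, the K\"unneth formula shows that $N_0=S$ is simple. The centralizer of $S$ in $G_0$ is a normal $p'$-group of scalars, hence trivial. Thus $G_0\leq{\rm Aut}(S)$, and $\dim\Hl(S,U)\geq h\geq d/2$.

By Lemma \ref{lemStrict}, either $|S|$ is bounded or $d=2$. In the first case, $|G_0|$ is bounded and $p$ divides $|S|$. So $n\leq p^{|G_0|}$ is bounded, and we take $n_0$ above this bound.

In the second case $S\leq\SL_2(q)$. For odd $q$, the only involution of $\SL_2(q)$ is central, so $q$ is even. By Dickson's theorem, $S$ is conjugate to $\SL_2(q')$ for a subfield $\bF_{q'}$. Its normalizer in ${\rm GL}_2(q)$ is generated by $S$ and the scalars, so $G_0=S$. As $V$ is irreducible over $\bF_2$, we have $q'=q$. Then $G$ is doubly transitive, and $|\cH(G)|=q=\sqrt n$ by Theorem \ref{th1}. This completes the proof of (i).\qed

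%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th3}}\label{S6}

The bounds in (i) and the assertion (ii) follow from Theorems \ref{th1}, \ref{th2} and \ref{thVT}. By Fr\"ohlich \cite{Fro62}, every finite group is the Galois group of an unramified extension $L/k$ of some number field $k$. For such an extension, $\Sha(T)^\vee\simeq\cH(G)$. Taking $G=\bF_r^2\rtimes\SL_2(r)$ and $G=\PSU_3(q)$ gives the rest of (i).

By Theorem \ref{thVT} and Proposition \ref{propDP} (ii),
\[
\Sha(T)^\vee\simeq\Ker\Bigl\{\cH(G,\Omega)\to\prod_v\cH(G_v,\Omega)\Bigr\}.
\]
This is the criterion in (iii).

It remains to check Table $2$. There $\cH(G)\simeq\bZ/2\bZ$, so we must find the $2$-subgroups $D\leq G$ on which the non-zero class $\alpha$ stays non-zero. Such a $D$ is not cyclic. In each case $\alpha$ comes from a stable character $\chi$ of a central extension of $G$. Let $\wt D$ be the preimage of $D$. By Proposition \ref{propDP} (i), $\alpha$ vanishes on $D$ if and only if some character of $\wt D$ agrees with $\chi$ on all elements of $\wt D$ with a fixed point.

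\medskip
(1) $G=\PSL_2(q)$. Take the extension $\SL_2(q)$, and put $\chi(g)=\eta(\mu)$ when $g$ has eigenvalues $\mu^{\pm1}\in\bF_q$. This stable character is non-zero and $\SL_2(q)$ is perfect, so it gives $\alpha$. Let $D$ be non-cyclic. Equivalently, $D$ contains a Klein four group. Then $\wt D$ is a generalized quaternion group.

(1-1) $q\equiv 3\pmod 4$. We have $-1\in[\wt D,\wt D]$ and $\chi(-1)\neq 0$. So $\alpha$ is non-zero on $D$.

(1-2) $q\equiv 1\pmod 4$. Let $2^a$ be the $2$-part of $q-1$. A Sylow $2$-subgroup of $\SL_2(q)$ has order $2^{a+1}$, and all its elements have their eigenvalues in $\bF_q$. On it, $\chi$ is non-zero exactly at the elements of order $2^a$. If $D$ is not a Sylow subgroup, then $\wt D$ has no such element, so $\alpha$ vanishes on $D$. If it is, then $\wt D$ contains elements $g,g'$ of order $4$ with $gg'$ of order $2^a$. Then $\chi(g)+\chi(g')=0\neq\chi(gg')$, so $\alpha$ is non-zero on $D$.

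\medskip
(2) ${}^2G_2(q)\leq G$. The Sylow $2$-subgroups of $G$ are elementary abelian, and all involutions are conjugate. So every involution has a fixed point, and the stable character of case (1-2-3) in Section \ref{S4} has the value $1/2$ on it. This function is a homomorphism on $D$ if and only if $|D|\leq 2$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
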